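# Sharp stability for the singular $N$-dimensional Onofri inequality and for its critical points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borgia, Cingolani, Fiñana and Mancini recently classified the minimizers and critical points of the singular Euclidean Onofri functional in $\mathbb R^N$. We make both classifications quantitative, for all $N\ge2$ and all singularities $0\le s<N$. The Onofri deficit is globally comparable, from above and below, to the energy distance from the extremals. The residual in the Euler–Lagrange equation is comparable to the same distance as soon as it is small, with no a priori energy bound. The best stability constant is of order exactly $s$ for $s>0$. In the plane it equals $s/2$ for $0<s\le1$.

## 1. Introduction

### 1.1 Setting and known results

Let $N\ge2$, $0\le s<N$, $\beta=1-s/N$, $N'=N/(N-1)$ and $\omega=|\mathbb S^{N-1}|$. Put
$$
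\mu(x)=\frac{N\beta}{\omega}\frac{|x|^{-s}}{(1+|x|^{\beta N'})^N},\qquad g=\ln(|x|^s\mu),\qquad \Omega_s=N^N(\beta N')^{N-1}\omega .
$$
Then $d\mu=\mu\,dx$ is a probability measure and $-\Delta_Ng=\frac{\Omega_s}{N}\mu$. Let $W$ be the space with norm $\|u\|_{L^1(\mu)}+[u]$, where
$$
[u]=\|\nabla u\|_N+\Big(\int|\nabla g|^{N-2}|\nabla u|^2dx\Big)^{1/2}.
$$
With $R(X,Y)=|X+Y|^N-|X|^N-N|X|^{N-2}X\cdot Y$, define
$$
H(u)=\frac1{\Omega_s}\int R(\nabla g,\nabla u)\,dx,\qquad K(u)=\ln\int e^ud\mu-\int u\,d\mu,\qquad I=H-K .
$$
Onofri's inequality states that $I\ge0$. In dimension $N$ it was proved on $C_c^\infty$ by del Pino and Dolbeault [11] for $s=0$ and by Lam and Lu [20] for $s>0$. The planar singular case is in [12].

Let $\mathcal G$ be the group of maps $Tx=\lambda(x-x_0)$ with $\lambda>0$, where $x_0=0$ is required if $s>0$. Set
$$
h_T=g\circ T-g+N\beta\ln\lambda,\qquad u_T=u\circ T+h_T .
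$$

**Theorem A** ([5, Theorems 1.1, 1.3 and Appendix A], using [10, 13]). *The space $C_c^\infty$ is dense in $W$, the functionals $H$ and $K$ are $C^1$ on $W$, and $I\ge0$ on $W$. For $u\in W$ and $T\in\mathcal G$ we have $u_T\in W$ and $I(u_T)=I(u)$. The critical points of $I$ are exactly the functions $h_T+\mathrm{const}$, and they are all minimizers.*

Stability is known for $N=2$, $s=0$, that is, on the round sphere. Chen, Lu and Tang [9] proved a local estimate, and Carlen [6] deduced a global gradient estimate from the theorem of Gui and Moradifam [18]. Recent higher-dimensional results [8, 17] concern Beckner's inequality and its CR analogue, whose energies are quadratic forms of higher order. Palais–Smale sequences on closed surfaces are analysed in [23]. For the Sobolev inequality with $p<N$, sharp stability is due to Bianchi–Egnell [4] and Figalli–Zhang [14], and to Liu–Zhang [22] for critical points in the absence of bubbling.

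To our knowledge, no quantitative form of Theorem A is known when $N\ge3$ or $s>0$.

### 1.2 New results

Taylor's formula gives $R(X,Y)\asymp_N|Y|^2\int_0^1(1-t)|X+tY|^{N-2}dt$. By homogeneity and compactness,
$$
R(X,Y)\asymp_N |Y|^N+|X|^{N-2}|Y|^2. \tag{1}
$$
We measure a perturbation $v$ of $u$ by
$$
\mathcal B(u;v)=\frac1{\Omega_s}\int R(\nabla g+\nabla u,\nabla v)\,dx=H(u+v)-H(u)-\langle H'(u),v\rangle .
$$
The *distance from the extremals* and the *residual* of $u$ are
$$
D(u)=\inf_{T\in\mathcal G}\mathcal B(h_T;u-h_T),\qquad \rho(u)=\sup_{v\in W}\big\{-\langle I'(u),v\rangle-\mathcal B(u;v)\big\}.
$$
By (1),
$$
D(u)\asymp\inf_{T\in\mathcal G}\int\Big(|\nabla(u-h_T)|^N+|\nabla(g\circ T)|^{N-2}|\nabla(u-h_T)|^2\Big)dx .
$$
The residual is the dual measure of the size of $I'(u)$, and it vanishes exactly at critical points. For $N=2$ it is a multiple of $\|I'(u)\|_{\dot H^{-1}}^2$.

**Theorem 1 (the inequality).** *For all $N\ge2$ and $0\le s<N$ there is $c>0$ such that*
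$$
c\,D(u)\le I(u)\le D(u)\qquad\text{for all }u\in W .
$$

**Theorem 2 (critical points).** *For all $N\ge2$ and $0\le s<N$ there is $c>0$ such that*
$$
c\min\{1,D(u)\}\le\rho(u)\le D(u)\qquad\text{for all }u\in W .
$$

Let $c(N,s)$ denote the best constant in Theorem 1. Carlen's estimate reads $c(2,0)\ge\frac12$.

**Theorem 3 (the best constant).**

(a) *The function $c(N,\cdot)$ is nondecreasing on $(0,N)$, and there is $c_N>0$ such that*
$$
c_N\,s\le c(N,s)\le1-(1-s/N)^{N-1}\qquad(0<s<N).
$$

(b) *For $0<s\le1$ we have $c(2,s)=s/2$. That is,*
$$
I(u)\ge\frac{s}{16\pi(2-s)}\inf_{T\in\mathcal G}\int_{\mathbb R^2}|\nabla(u-h_T)|^2dx,
$$
*and the constant is optimal. For $1<s<2$ we have $c(2,s)\ge\frac12$.*

To restate Theorems 1 and 2 in unweighted norms, put
$$
d(u)=\inf_{T\in\mathcal G}\|\nabla(u-h_T)\|_N,\qquad \Gamma(u)=\sup\{\langle I'(u),v\rangle:\ v\in C_c^\infty,\ \|\nabla v\|_N\le1\}.
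$$
If $\int e^ud\mu=1$ and $w=u+g$, then $\Gamma(u)$ is the $\dot W^{-1,N'}$ norm of $\frac N{\Omega_s}\Delta_Nw+|x|^{-s}e^w$.

**Corollary 4.** *For all $u\in W$,*
$$
d(u)^N\le C\,I(u),\qquad \min\{1,d(u)^{N-1}\}\le C\,\Gamma(u).
$$
*Neither exponent can be lowered.*

For $N\ge3$ our lower bounds on the constants come from compactness and are not explicit.

The proofs use $\mathcal G$ to put $u$ in a balanced position, as Carlen does on the sphere. Bounded energies are treated in Sections 3 and 4, in the spirit of [4], with convexity of $H$ replacing a second-order expansion. Large energies are treated in Section 5. Section 6 shows, by an isoperimetric argument, that a small residual forces a bounded deficit. Sections 7 and 8 prove Theorem 3. Unless indicated otherwise, constants depend on $N$ and $s$.

## 2. Preliminaries

Write $\bar u=\int u\,d\mu$ and $f_u=e^u/\int e^ud\mu$, so that $\langle K'(u),v\rangle=\int(f_u-1)v\,d\mu$. The functionals $H$ and $K$ are convex, nonnegative, and unchanged by adding constants.

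### 2.1 Bounds and compactness

By (1),
$$
[u]\le C\big(H(u)^{1/2}+H(u)^{1/N}\big),\qquad H(u)\le C([u]^2+[u]^N),\qquad H(qu)\le C_qH(u)\quad(q\in\mathbb R).
$$
Applying $K\le H$ to $\pm u/[u]$ and to $\pm qu$ gives, for $1\le q<\infty$,
$$
\|u-\bar u\|_{L^q(\mu)}\le C_q\big(H(u)^{1/2}+H(u)^{1/N}\big),\qquad \int e^{q|u-\bar u|}d\mu\le2e^{C_qH(u)}. \tag{2}
$$
Rellich's theorem, (2), Vitali's theorem and the convexity of $R(X,\cdot)$ now give the following.

**(C)** *If $\bar u_n=0$ and $H(u_n)$ is bounded, then along a subsequence $u_n\to u$ and $e^{u_n}\to e^u$ in $L^q(\mu)$ for every $q<\infty$. Moreover $u\in W$ and $H(u)\le\liminf H(u_n)$.*

### 2.2 The upper bounds

Since $g+u_T=(g+u)\circ T+\mathrm{const}$ and $R$ is $N$-homogeneous, $\mathcal B(u_T;v\circ T)=\mathcal B(u;v)$. Also $(u+v)_T=u_T+v\circ T$, so Theorem A shows that $\rho(u_T)=\rho(u)$. From $u-h_T=u_{T^{-1}}\circ T$ we obtain
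$$
D(u)=\inf_TH(u_T)=I(u)+K_*(u),\qquad K_*(u):=\inf_TK(u_T)\ge0. \tag{3}
$$
In particular $D(u_T)=D(u)$. Writing $z=u+v$ in the definition of $\rho$ gives
$$
\rho(u)=\sup_{z\in W}\Big\{H(u)-H(z)+\int(f_u-1)(z-u)\,d\mu\Big\}. \tag{4}
$$
By convexity of $K$, the expression in braces is at most $I(u)-I(z)\le I(u)$. Hence
$$
\rho\le I\le D. \tag{5}
$$

### 2.3 Balancing

Let $p=|x|^{\beta N'}/(1+|x|^{\beta N'})$ and $Z_0=N-1-Np$. Put $Z=Z_0$ if $s>0$, and $Z=(Z_0,\nabla g)$ if $s=0$. Then $\int Z\,d\mu=0$, and $Z$ extends continuously to $\mathbb R^N\cup\{\infty\}$. It does not vanish at $0$ or $\infty$, and if $s=0$ it vanishes nowhere.

Call $u$ **balanced** if $\int Zf_u\,d\mu=0$.

**Lemma 5.** *For every $u\in W$ there is $T\in\mathcal G$ such that $u_T$ is balanced. A balanced critical point of $I$ is constant.*

*Proof.* Since $f_u\in L^2(\mu)$, the function
$$
\Lambda(T)=\int h_Tf_u\,d\mu=N\beta\ln\lambda-N\int\ln\big(1+|\lambda(x-x_0)|^{\beta N'}\big)f_u\,d\mu+\mathrm{const}
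$$
is finite and continuous. It tends to $-\infty$ as $\lambda\to0$, uniformly in $x_0$. It also tends to $-\infty$ as $|x_0|\to\infty$ with $\lambda$ in a compact subset of $(0,\infty)$.

Choose $r>0$ so that every ball of radius $r$ has $f_u\mu$-measure at most $\frac1{2N}$. For $\lambda r\ge1$,
$$
\Lambda(T)\le N\beta\ln\lambda-N\beta N'\big(1-\tfrac1{2N}\big)\ln(\lambda r)+\mathrm{const}.
$$
This tends to $-\infty$ as $\lambda\to\infty$, because $N'(1-\frac1{2N})>1$. So $\Lambda$ has a maximum point $T_0$.

Let $v=u_{T_0^{-1}}$. Since $h_{TT_0}=h_T\circ T_0+h_{T_0}$, a change of variables gives
$$
\int h_Tf_v\,d\mu=\Lambda(TT_0)-\Lambda(T_0)\le0\qquad\text{for all }T\in\mathcal G .
$$
The derivatives of $h_T$ with respect to the parameters are bounded for $T$ near the identity. At the identity they are nonzero multiples of the components of $Z$. Hence $v$ is balanced.

Now suppose $h_T$ is balanced, and note that $e^{h_T}\mu=\lambda^N\mu\circ T$. If $x_0\ne0$, then $s=0$, and reflection across $x_0^\perp$ gives $\int(x_0\cdot\nabla g)e^{h_T}d\mu<0$. So $x_0=0$. Then $\int Z_0e^{h_T}d\mu=\int Z_0(x/\lambda)\,d\mu$ is strictly monotone in $\lambda$, which forces $\lambda=1$. Theorem A completes the proof. ∎

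### 2.4 Removing the weight

In Sections 6 and 7 we use the change of variables $\tilde x=|x|^{\beta-1}x$ of Lam and Lu [20]. Let $\xi^\perp$ be the component of a vector $\xi$ orthogonal to $x$, and put
$$
A\xi=A_s\xi=\xi+(\beta^{-1}-1)\xi^\perp .
$$
Let $\mu_0,g_0$ denote $\mu,g$ for $s=0$. If $\tilde u(\tilde x)=u(x)$, then
$$
|x|\nabla u=\beta|\tilde x|A\nabla\tilde u,\qquad \frac{dx}{|x|^N}=\frac{d\tilde x}{\beta|\tilde x|^N},\qquad d\mu(x)=d\mu_0(\tilde x),\qquad g(x)=g_0(\tilde x)+\mathrm{const}.
$$
Thus $W$, $K$ and the action of dilations become those of the case $s=0$, while
$$
H(u)=\frac1{\Omega_0}\int\Big(|A\nabla(g_0+\tilde u)|^N-|\nabla g_0|^N-N|\nabla g_0|^{N-2}\nabla g_0\cdot\nabla\tilde u\Big)d\tilde x. \tag{6}
$$

## 3. The linearized problem

Use the coordinates $p\in(0,1)$ and $\theta=x/|x|$. Then $d\mu=(N-1)p^{N-2}dp\,d\sigma(\theta)$, where $\sigma$ is normalized surface measure. The Hessian of $H$ at $0$ is
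$$
\begin{aligned}
Q(v)&=\frac N{\Omega_s}\int|\nabla g|^{N-2}\big(|\nabla v|^2+(N-2)(\partial_rv)^2\big)dx\\
&=\frac1N\int\Big(p(1-p)v_p^2+\frac{N-1}{N^2\beta^2}\,\frac{|\nabla_\theta v|^2}{p(1-p)}\Big)d\mu .
\end{aligned}
$$
Let $\mathcal X$ be the Hilbert space of $v\in L^2(\mu)\cap H^1_{\rm loc}(\mathbb R^N\setminus\{0\})$ with $Q(v)<\infty$.

The space $\mathcal D=C_c^\infty(\mathbb R^N\setminus\{0\})$ is dense in $\mathcal X$. To see this, truncate, multiply by cutoffs $\chi(k^{-1}\ln|x|)$, and mollify. The cutoffs have $Q$-energy $O(1/k)$ because $|\nabla g|\le C/|x|$.

Nondegeneracy of the extremals is known [10, 25]. We need it in the space $\mathcal X$, so we include a proof.

**Lemma 6.** *The embedding $\mathcal X\subset L^2(\mu)$ is compact. If $v\in\mathcal X$ and $\bar v=0$, then $\int v^2d\mu\le Q(v)$. The inequality is strict if moreover $v\ne0$ and $\int Zv\,d\mu=0$.*

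*Proof.* Expand $v$ in spherical harmonics, and let $\mathcal L\varphi=-p^{2-N}(p^{N-1}(1-p)\varphi')'$.

The orthonormal Jacobi polynomials $J_k(p)$ form a basis of the radial functions in $L^2(\mu)$. They satisfy $\mathcal LJ_k=k(k+N-1)J_k$, with $J_0=1$ and $J_1\propto Z_0$. By density of $\mathcal D$,
$$
NQ(\varphi,J_k)=k(k+N-1)\int\varphi J_k\,d\mu\qquad(\varphi\in\mathcal X).
$$
For the radial part $v_0=\sum c_kJ_k$ of $v$, Bessel's inequality therefore gives
$$
NQ(v_0)\ge\sum_k k(k+N-1)c_k^2 .
$$
This proves all the claims for radial functions.

Next let $\varphi(p)Y_\ell(\theta)$ be a component of degree $\ell\ge1$, with $Y_\ell$ normalized in $L^2(\sigma)$. Then
$$
NQ(\varphi Y_\ell)=\int\Big(p(1-p)\varphi'^2+\frac{a_\ell\,\varphi^2}{p(1-p)}\Big)d\mu,\qquad a_\ell=\frac{(N-1)\ell(\ell+N-2)}{N^2\beta^2}.
$$
Here $a_\ell\ge a_*:=(1-1/N)^2$, with equality only if $\ell=1$ and $s=0$. It follows that $\int\frac{(v-v_0)^2}{p(1-p)}d\mu\le CQ(v)$. Together with Rellich's theorem, this gives compactness for the nonradial part.

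Direct differentiation shows that $\psi=p^{1/N}(1-p)^{1-1/N}$ solves $\mathcal L\psi+\frac{a_*\psi}{p(1-p)}=N\psi$. Hence
$$
NQ(\varphi Y_\ell)-N\int\varphi^2d\mu\ge\int\Big(p(1-p)\psi^2\big((\varphi/\psi)'\big)^2+\frac{(a_\ell-a_*)\varphi^2}{p(1-p)}\Big)d\mu .
$$
This is an identity for compactly supported $\varphi$, and it extends by density and Fatou's lemma. For $\varphi\neq0$, the right side vanishes only if $s=0$, $\ell=1$ and $\varphi\propto\psi$. When $s=0$ we have $\nabla g\propto\psi\,\theta$, so such components are excluded by $\int Zv\,d\mu=0$. ∎

## 4. Balanced functions of bounded energy

**Proposition 7.** *For every $H_0>0$ there is $c>0$ such that $\rho(u)\ge cH(u)$ for all balanced $u$ with $H(u)\le H_0$.*

*Proof.* Otherwise there are balanced $u_n$ with $\bar u_n=0$, $0<H(u_n)\le H_0$ and $\rho(u_n)/H(u_n)\to0$. By (4),
$$
H(u_n)\le\rho(u_n)+H(z)+\int(f_{u_n}-1)(u_n-z)\,d\mu\qquad(z\in W). \tag{7}
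$$

*Step 1: $H(u_n)\to0$.* Pass to a subsequence with limit $u$ as in (C). Then $u$ is balanced, $\bar u=0$, and
$$
H(u)\le\limsup H(u_n)\le H(z)+\langle K'(u),u-z\rangle\qquad(z\in W).
$$
So $u$ minimizes $z\mapsto H(z)-\langle K'(u),z\rangle$, which gives $I'(u)=0$. By Lemma 5, $u=0$. Taking $z=0$ shows that $H(u_n)\to0$.

*Step 2: rescaling.* Put $\varepsilon_n^2=2H(u_n)$ and $v_n=u_n/\varepsilon_n$. By (1), $Q(v_n)$ is bounded. By Lemma 6 we may assume that $v_n\to v$ weakly in $\mathcal X$ and strongly in $L^2(\mu)$. We have
$$
|e^{u_n}-1-u_n|\le C\varepsilon_n|v_n|\min\{|u_n|,1\}+C|u_n|^Ne^{|u_n|}.
$$
In $L^2(\mu)$, the first term is $o(\varepsilon_n)$, because $v_n$ converges strongly and $u_n\to0$ in measure. The second term is $O(\varepsilon_n^2)$ by (2).

Thus $\int e^{u_n}d\mu=1+o(\varepsilon_n)$ and $(f_{u_n}-1)/\varepsilon_n\to v$ in $L^2(\mu)$. In particular $\bar v=0$ and $\int Zv\,d\mu=0$.

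*Step 3: $Q(v)\le1$.* Let $\zeta\in\mathcal D$. On its support $\nabla g$ is smooth and nonzero, so convexity of $H$ gives
$$
\tfrac12\ge\varepsilon_n^{-2}H(\varepsilon_n\zeta)+\varepsilon_n^{-1}\langle H'(\varepsilon_n\zeta),v_n-\zeta\rangle\longrightarrow\tfrac12Q(\zeta)+Q(\zeta,v-\zeta).
$$
Letting $\zeta\to v$ in $\mathcal X$ yields $Q(v)\le1$. By Lemma 6, $\kappa:=\int v^2d\mu<1$.

*Step 4: contradiction.* Take $z=\varepsilon_n\zeta$ in (7), divide by $\varepsilon_n^2$, and pass to the limit:
$$
\tfrac12\le\tfrac12Q(\zeta)+\int v(v-\zeta)\,d\mu .
$$
By density we may take $\zeta=\kappa v$. This gives $\frac12\le\frac12\kappa^2+\kappa(1-\kappa)=\frac12-\frac12(1-\kappa)^2$, which is false. ∎

## 5. Large energy, and the proof of Theorem 1

Put $\alpha_0=\frac12$, and $\alpha_s=\max\{\frac12,\beta^{N-1}\}$ for $s>0$. In all cases $\alpha_s<1$. The next proof adapts Aubin's localization argument [1].

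**Proposition 8.** *For every $\alpha>\alpha_s$ there is $C_\alpha$ such that $K(u)\le\alpha H(u)+C_\alpha$ for all balanced $u$.*

*Proof.* Suppose that $u_n$ is balanced, $\bar u_n=0$, and $K(u_n)-\alpha H_n\to\infty$, where $H_n=H(u_n)$. Since $K\le H$, we have $H_n\to\infty$. Along a subsequence, $f_{u_n}\mu$ converges weakly to a probability measure $\nu$ on $\mathbb R^N\cup\{\infty\}$, and $\int Z\,d\nu=0$.

Let $b_n=H_n^{3/4}$. By (2),
$$
\int(u_n-b_n)_+^N\,d\mu\le b_n^{-3N}\int|u_n|^{4N}d\mu\le CH_n^{-N/4}\to0 .
$$
Let $0\le\chi\le1$ be smooth, constant near $0$ and near $\infty$, and equal to $1$ near some point of $\operatorname{supp}\nu$. Put $v_n=\chi\,(u_n-b_n)_+$. Then
$$
\nabla v_n=\chi1_{\{u_n>b_n\}}\nabla u_n+e_n,
$$
where $\|e_n\|_N\to0$ and $e_n$ is supported in a fixed compact subset of $\mathbb R^N\setminus\{0\}$.

We have $R(X,tY)\le tR(X,Y)$ for $0\le t\le1$, and
$$
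|R(X,Y+e)-R(X,Y)|\le C(|X|+|Y|+|e|)^{N-1}|e| .
$$
Hölder's inequality therefore gives
$$
H(v_n)\le\frac1{\Omega_s}\int\chi\,R(\nabla g,\nabla u_n)\,dx+o(H_n). \tag{8}
$$
Also $\bar v_n=o(H_n)$ by (2). The $f_{u_n}\mu$-measure of $\{\chi=1\}$ is bounded below, and $u_n\le v_n+b_n$ on that set. Hence
$$
K(u_n)\le\ln\int e^{v_n}d\mu+o(H_n). \tag{9}
$$

Suppose $\operatorname{supp}\nu$ contains two points. Choose two such cutoffs with disjoint supports. For each one, combine (9), Onofri's inequality for $v_n$, and (8). Adding the results gives $2K(u_n)\le H_n+o(H_n)$, a contradiction.

Otherwise $\nu=\delta_{x_*}$ with $Z(x_*)=0$. Then $s>0$ and $x_*\ne0,\infty$. Take $\chi$ supported in a ball whose closure avoids the origin. On that ball $\mu$ is bounded and $\big|R(\nabla g,Y)-|Y|^N\big|\le C(1+|Y|^{N-1})$. Moser's inequality [24], in its logarithmic form, and (8) give
$$
\ln\int e^{v_n}d\mu\le\frac{\|\nabla v_n\|_N^N}{\Omega_0}+C\le\frac{\Omega_s}{\Omega_0}H_n+o(H_n).
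$$
Since $\Omega_s/\Omega_0=\beta^{N-1}<\alpha$, (9) again gives a contradiction. ∎

**Proof of Theorem 1.** Fix $\alpha\in(\alpha_s,1)$ and let $u$ be balanced. If $H(u)\ge2C_\alpha/(1-\alpha)$, then Proposition 8 gives $I(u)\ge\frac{1-\alpha}2H(u)$. Otherwise (5) and Proposition 7 give $I(u)\ge\rho(u)\ge cH(u)$. Thus
$$
I(u)\ge cH(u)\qquad\text{for all balanced }u. \tag{10}
$$
Lemma 5, the invariance of $I$, and (3) now prove the theorem. ∎

## 6. Almost critical points

**Proposition 9.** *There are $\rho_0,C_0>0$ such that $\rho(u)\le\rho_0$ implies $I(u)\le C_0$.*

Step 2 below is a perturbed version of the classical isoperimetric argument for Liouville equations; compare [13].

*Proof.* It suffices to show that if $\rho(u_n)\to0$, then $I(u_n)$ is bounded along a subsequence. We may replace each $u_n$ by any $(u_n)_T$.

We work in the variables of §2.4 and drop the tildes. Normalize by $\int e^ud\mu_0=1$, so that $w=u+g_0$ satisfies $\int e^wdx=1$.

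*Step 1: a criterion for bounded energy.* We claim that there is $m_0>0$ such that, for every $L$,
$$
\rho(u)\le1\quad\text{and}\quad m:=\int_{\{u>L\}}e^wdx\le m_0\quad\Longrightarrow\quad H(u)\le C(L). \tag{11}
$$
Taking $z=0$ in (4) gives $H(u)\le1+\int(u-\bar u)e^ud\mu_0$. The set $\{u\le L\}$ contributes at most $e^L\|u-\bar u\|_{L^1(\mu_0)}$ to this integral.

By Jensen's inequality, Onofri's inequality and $\bar u\le0$, the set $\{u>L\}$ contributes at most
$$
m\ln\Big(\frac1m\int e^{2u-\bar u}d\mu_0\Big)\le1+mH(2u)\le1+C_2\,mH(u).
$$
With $m_0=1/(2C_2)$, the claim follows from (2).

*Step 2: the distribution function.* Define
$$
V(t)=|\{w>t\}|,\quad F(t)=\int_{\{w>t\}}e^wdx,\quad y(t)=e^tV(t),\quad Y(t)=\int_t^\infty y .
$$
Then $0\le y\le1$, $F=y+Y$, $Y(-\infty)=1$, and $F'=e^tV'$ almost everywhere.

For almost every $t$ the set $\{w>t\}$ has finite perimeter. Let $\Sigma_t$ be its reduced boundary and $\mathbf n$ its outer normal, and put
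$$
P(t)=\int_{\Sigma_t}|A\mathbf n|,\qquad M(t)=\frac N{\Omega_0}\int_{\Sigma_t}\frac{|A\nabla w|^N}{|\nabla w|}.
$$
Since $|A\mathbf n|\ge1$, the isoperimetric inequality lets us write
$$
P^{N'}=(1+\delta)\,N\omega^{1/(N-1)}V\qquad\text{with }\delta(t)\ge0,
$$
where $\delta=0$ if $V=0$. The coarea formula gives $-V'\ge\int_{\Sigma_t}|\nabla w|^{-1}$. By Hölder's inequality, $P^{N'}\le(\Omega_0M/N)^{1/(N-1)}(-V')$. Since $(\Omega_0/N)^{1/(N-1)}=NN'\omega^{1/(N-1)}$, we obtain
$$
(1+\delta)\,y\le N'M^{1/(N-1)}(-F')\quad\text{a.e.} \tag{12}
$$

We next compare $M$ with $F$. For a bounded Borel set $S\subset\mathbb R$, let $v(x)=|S\cap(-\infty,w(x))|$. This function is bounded, vanishes outside a set of finite measure, and has gradient $1_S(w)\nabla w$. Since $\nabla g_0$ is bounded, $v\in W\cap W^{1,1}$ and
$$
\frac N{\Omega_0}\int|\nabla g_0|^{N-2}\nabla g_0\cdot\nabla v\,dx=\int v\,d\mu_0 .
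$$
For $0<\varepsilon<\frac12$, take $z=u-\varepsilon v$ in (4). Using (6) and the coarea formula,
$$
\rho(u)\ge\frac{1-(1-\varepsilon)^N}{N}\int_SM\,dt-\varepsilon\int_SF\,dt\ge\varepsilon\int_S\big((1-\varepsilon)^{N-1}M-F\big)dt .
$$
Suppose $\rho(u)\le\varepsilon^3$. Then the set $S_*=\{(1-\varepsilon)^{N-1}M>F+\varepsilon\}$ has measure at most $\varepsilon$. Outside $S_*$, (12) gives
$$
(1+\delta)\,y\le-\Psi',\qquad \Psi:=\frac{(F+\varepsilon)^{N'}}{1-\varepsilon}=F^{N'}+O(\varepsilon).
$$
The function $\Psi$ is nonincreasing, and $\int_{S_*}y\le\varepsilon$. Integrating over $(t,\infty)$ gives $Y\le F^{N'}+C\varepsilon$. Integrating over $(-\infty,t)$ gives $1-Y\le1-F^{N'}+C\varepsilon$. Integrating also over $\mathbb R$, we conclude that
$$
\sup_{\mathbb R}|Y-F^{N'}|\le C\varepsilon,\qquad \int_{\mathbb R\setminus S_*}\delta\,y\,dt\le C\varepsilon. \tag{13}
$$

*Step 3: the limit profile.* Apply Step 2 to $u_n$, with $\varepsilon_n\to0$. A dilation translates $Y$ in the variable $t$, so we may assume $Y_n(0)=\frac12$.

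The functions $Y_n$ are nonincreasing and $1$-Lipschitz. By (13),
$$
-Y_n'=y_n=Y_n^{1/N'}-Y_n+o(1)
$$
uniformly. Any locally uniform limit therefore solves $-Y'=Y^{1/N'}-Y$ with $Y(0)=\frac12$. The only nonnegative nonincreasing solution is $(1-be^{t/N})_+^N$, where $b=1-2^{-1/N}$. Hence, locally uniformly,
$$
F_n\to F_\infty:=(1-be^{t/N})_+^{N-1},\qquad y_n\to be^{t/N}F_\infty .
$$

Choose $a>0$ with $F_\infty(a)=0$ and $F_\infty(-a)>1-m_0/2$. The limit of $y_n$ is positive on $[-a-1,-a]$. So by (13) there are levels $t_n$ in this interval with $\delta_n(t_n)\to0$.

Let $E_n=\{w_n>t_n\}$. Along a subsequence, $|E_n|\to|B_r|$ for some $r>0$, and
$$
\operatorname{Per}(E_n)\to\operatorname{Per}(B_r),\qquad \int_{\partial^*E_n}(|A\mathbf n|-1)\to0. \tag{14}
$$
By the stability of the isoperimetric inequality [15], there are points $x_n$ with $|E_n\triangle B_r(x_n)|\to0$.

*Step 4: the centers.* If $s=0$, translate so that $x_n=0$.

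If $s>0$, we claim that $x_n$ is bounded. Since $|A\mathbf n|-1\ge c|\mathbf n^\perp|^2$, (14) gives $\int_{\partial^*E_n}|\mathbf n^\perp|\to0$. Suppose that $|x_n|\to\infty$ and $x_n/|x_n|\to e$ along a subsequence. Take a unit vector $e'\perp e$, and note that $|\mathbf n\cdot e'|\le|\mathbf n^\perp|+|e'\cdot x|/|x|$. Then for every $\varphi\in C_c^\infty$,
$$
\int_{B_r}\partial_{e'}\varphi\,dx=\lim_n\int_{\partial^*E_n}\varphi(x-x_n)\,\mathbf n\cdot e'=0 .
$$
This is absurd, which proves the claim.

In both cases there is a fixed ball $B$ with $|E_n\setminus B|\to0$. Let $L=a-\inf_Bg_0$. Then $u_n\le L$ on $B\cap\{w_n\le a\}$, so for large $n$
$$
\int_{\{u_n>L\}}e^{w_n}dx\le F_n(a)+\big(1-F_n(-a)\big)+e^a|E_n\setminus B|\le m_0 .
$$
By (11), $I(u_n)\le H(u_n)\le C(L)$. ∎

**Proof of Theorem 2.** The upper bound is (5). For the lower bound we may assume that $\rho(u)\le\rho_0$ and, by invariance, that $u$ is balanced. Proposition 9 and (10) bound $H(u)$ by a constant. Proposition 7 then gives $\rho(u)\ge cH(u)\ge cD(u)$. ∎

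**Proof of Corollary 4.** By (1), $d^N\le CD$. By (1) and the density of $C_c^\infty$,
$$
\rho\le\sup_{t\ge0}(\Gamma t-ct^N)=C\,\Gamma^{N'}.
$$
Both inequalities now follow from Theorems 1 and 2.

For optimality, fix $|e|=1$ and $0\le\zeta\in C_c^\infty(B_1)$ with $\|\nabla\zeta\|_N=1$. Put $\zeta_\varepsilon(x)=\zeta((x-e)/\varepsilon^2)$ and $u=-\varepsilon\zeta_\varepsilon$. The $L^N$ norm of $\nabla g$ on $\operatorname{supp}\zeta_\varepsilon$ is $O(\varepsilon^2)$. Hence
$$
I(u)\le H(u)\le C\varepsilon^N,\qquad |\langle H'(u),v\rangle|\le C\varepsilon^{N-1}\|\nabla v\|_N .
$$
Poincaré's inequality on dyadic annuli, whose $\mu$-measures decay geometrically, gives $\|v-\bar v\|_{L^2(\mu)}\le C\|\nabla v\|_N$. So
$$
|\langle K'(u),v\rangle|\le C\|e^u-1\|_{L^2(\mu)}\|\nabla v\|_N\le C\varepsilon^{N+1}\|\nabla v\|_N ,
$$
and therefore $\Gamma(u)\le C\varepsilon^{N-1}$.

It remains to show that $d(u)\ge c\varepsilon$. Otherwise, along a sequence $\varepsilon\to0$ and for suitable $T$, we would have $\nabla(g\circ T)=-\varepsilon\nabla\zeta_\varepsilon+o(\varepsilon)$ in $L^N(\operatorname{supp}\zeta_\varepsilon)$. Then
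$$
\int|\nabla(g\circ T)|^{N-2}\nabla(g\circ T)\cdot\nabla\zeta_\varepsilon\,dx=-\varepsilon^{N-1}(1+o(1))<0,
$$
contradicting $-\Delta_N(g\circ T)\ge0$. ∎

## 7. Dependence on the singularity

**Proof of Theorem 3(a).** In the variables of §2.4, the space $W$, the extremals and the functional $K_*$ are the same for all $s\in(0,N)$. Write $I_s,D_s$ to display the parameter, and let $w=u+g_0$. By (3) and (6),
$$
D_s=I_s+K_*,\qquad I_s(u)=I_0(u)+\frac1{\Omega_0}\int\big(|A_s\nabla w|^N-|\nabla w|^N\big)dx .
$$
Thus $I_s$, $D_s$ and $I_s/D_s$ are nondecreasing in $s$, and so is $c(N,s)$.

*Lower bound.* For a unit vector $\xi$, let $\eta=|\xi^\perp|^2\in[0,1]$. Then $|A_s\xi|^N=(1+(\beta^{-2}-1)\eta)^{N/2}$. Convexity in $\eta$ and the bound $\beta^{-2}-1\ge2s/N$ give
$$
|A_s\xi|^N-1\ge s\eta,\qquad |A_{N/2}\xi|^N-1\le(2^N-1)\eta .
$$
Since $I_0\ge0$ and $s\le2^N-1$, it follows that $I_s\ge\frac s{2^N-1}I_{N/2}$. For $s\le N/2$ we also have $D_s\le D_{N/2}$, so
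$$
c(N,s)\ge\frac{s}{2^N-1}\,c(N,N/2).
$$
For $s\ge N/2$ the same bound follows from monotonicity. The constant $c(N,N/2)$ is positive by Theorem 1.

*Upper bound.* Return to the original variables. Fix $|e|=1$ and let
$$
u(x)=NN'\min\Big\{L,\ \ln_+\frac1{2|x-e|}\Big\}.
$$
As $L\to\infty$,
$$
H(u)=\beta^{1-N}N'L+o(L),\qquad \ln\int e^ud\mu\ge N'L-C .
$$
For every dilation $T$, Jensen's inequality gives $\int h_T\,d\mu\le0$. Since $\mu\le C|x|^{-N}$, we also have
$$
\int u\circ T\,d\mu\le C\int u\,|x|^{-N}dx\le C,
$$
uniformly in $T$ and $L$. As $\int e^{u_T}d\mu=\int e^ud\mu$, it follows that $K_*(u)\ge N'L-C$. Finally $I\le H-K_*$, so
$$
\frac{I(u)}{D(u)}=\frac{I(u)}{I(u)+K_*(u)}\le1-\frac{K_*(u)}{H(u)}\le1-\beta^{N-1}+o(1).\qquad∎
$$

## 8. The exact constant in the plane

In the plane we remove the additive constant from Proposition 8. The result is a singular counterpart of the Gui–Moradifam inequality [18].

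**Proposition 10.** *Let $N=2$ and $0<s<2$. Every balanced $u\in W$ satisfies*
$$
K(u)\le\max\{\tfrac12,\,1-\tfrac s2\}\,H(u).
$$

By Lemma 5 and (3), this gives $c(2,s)\ge\min\{\frac12,\frac s2\}$. Theorem 3(a) gives $c(2,s)\le\frac s2$. So Proposition 10 proves Theorem 3(b).

We use two published results.

**(B)** (Bandle [3]; see [16, Lemma 3.1].) *Let $\mathcal O\subset\mathbb R^2$ be a simply connected domain. If $U\in C^2(\mathcal O)$ satisfies $\Delta U+e^U>0$ and $\int_{\mathcal O}e^U\le4\pi$, then $\int|\nabla\zeta|^2\ge\int e^U\zeta^2$ for all $\zeta\in C_c^\infty(\mathcal O)$.*

**(GW)** (Gui–Wei [19], Lin [21].) *If $\int_{-1}^1(1-z^2)v'^2dz<\infty$ and $\int_{-1}^1ze^vdz=0$, then*
$$
\ln\Big(\frac12\int_{-1}^1e^vdz\Big)-\frac12\int_{-1}^1v\,dz\le\frac1{16}\int_{-1}^1(1-z^2)v'^2dz .
$$

Step 2 below follows an idea of Chang and Yang [7]. The use of (B) on an angular derivative in Step 3 follows Ghoussoub and Lin [16].

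*Proof of Proposition 10.* Write $x=e^{t+i\theta}$ and work on the cylinder $\mathcal C=\mathbb R\times(\mathbb R/2\pi\mathbb Z)$. There
$$
H(u)=\frac1{16\pi\beta}\int_{\mathcal C}|\nabla u|^2,\qquad Z=-\tanh\beta t,\qquad d\mu=m\,dt\,d\theta,\qquad m=\frac\beta{4\pi}(1-Z^2).
$$
We will use the identities
$$
Z'=-\beta(1-Z^2),\qquad m'=2\beta Zm,\qquad -Z''=8\pi\beta\,mZ,\qquad -(\ln m)''=8\pi\beta\,m .
$$
Fix $\alpha$ with $\max\{\frac12,\beta\}<\alpha<1$. It suffices to prove that $\alpha H-K\ge0$ on balanced functions.

*Step 1: a symmetric minimizer.* Apply Proposition 8 with a constant in $(\alpha_s,\alpha)$. Together with (C), it shows that $\alpha H-K$ has a minimizer $u$ among balanced functions.

Symmetric decreasing rearrangement on each circle $\{t\}\times\mathbb S^1$ preserves $K$ and the constraint, and does not increase the Dirichlet integral [2]. So we may assume that $u$ is even in $\theta$. Normalize by $\int e^ud\mu=1$.

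The derivative of the constraint in the direction $Z$ is $\int Z^2e^ud\mu>0$. Hence there is a multiplier $\gamma\in\mathbb R$ such that
$$
-\frac\alpha{8\pi\beta}\Delta u=\big((1+\gamma Z)e^u-1\big)m, \tag{15}
$$
weakly against all test functions in $W$. By (2), the right side lies in $L^q(\mathcal C)$ for all $1\le q<\infty$. Thus $u$ is smooth. Since $\nabla u$ and $\Delta u$ lie in $L^2(\mathcal C)$, we have $\nabla u\in H^1(\mathcal C)$.

*Step 2: $\gamma=0$.* The functions $um$ and $e^um$ lie in $W^{1,1}(\mathcal C)$, which justifies the following integrations by parts. Test (15) with $Z$ and with $u_t$, and use $\int Ze^ud\mu=0$. We obtain
$$
\alpha\int uZ\,d\mu=\gamma\int Z^2e^ud\mu,\qquad 0=\gamma\int(1-3Z^2)e^ud\mu+2\int uZ\,d\mu .
$$
Therefore
$$
\gamma\int\Big(1-3Z^2+\frac2\alpha Z^2\Big)e^ud\mu=0 .
$$
The bracket is at least $1-Z^2>0$, so $\gamma=0$.

*Step 3: $u$ is radial.* Put $U=u+\ln(8\pi m)$ and $\tau=\beta/\alpha<1$. By (15),
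$$
\Delta U+e^U=(1-\tau)e^U+8\pi\beta\Big(\frac1\alpha-1\Big)m>0 .
$$
Let $\mathcal O=\mathbb R\times(0,\pi)$. Since $u$ is even in $\theta$, we have $\int_{\mathcal O}e^U=4\pi$. So the inequality in (B) holds on $\mathcal O$, and by density it extends to $H_0^1(\mathcal O)$.

The function $\varphi=u_\theta$ belongs to $H_0^1(\mathcal O)$ and solves $-\Delta\varphi=\tau e^U\varphi$. Hence
$$
\int_{\mathcal O}|\nabla\varphi|^2=\tau\int_{\mathcal O}e^U\varphi^2\le\tau\int_{\mathcal O}|\nabla\varphi|^2,
$$
which forces $\varphi=0$.

*Step 4: conclusion.* The minimizer is now a function of $z=\tanh\beta t$ alone. In this variable $\mu$ becomes $dz/2$, the constraint becomes $\int ze^udz=0$, and
$$
H(u)=\frac18\int_{-1}^1(1-z^2)u_z^2\,dz .
$$
By (GW), $K(u)\le\frac12H(u)\le\alpha H(u)$. So the constrained minimum of $\alpha H-K$ is nonnegative. Letting $\alpha\downarrow\max\{\frac12,\beta\}$ completes the proof. ∎
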